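\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Qv}{\mathcal{Q}^{\vee}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Minimal instantons of higher rank on $V_5$]{Compactification of the moduli spaces of minimal instantons of higher rank on the Fano 3-fold $V_5$}
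\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_r$ be the moduli space of semistable sheaves of rank $r$ with $c_1=0$, $c_2=r$, $c_3=0$ on the quintic del Pezzo threefold $V_5$. Qin identified a connected component of $M_2$ with a moduli space of Kronecker representations. We determine how far this extends to higher rank. The same construction gives all of $M_r$ exactly when $r\leq4$, and $M_5$ is the blow-up of the quiver moduli space at one point. The moduli stack is smooth exactly when $r\leq10$. The space $M_r$ is irreducible exactly when $r\leq14$, and only in this range is the closure of the instanton locus a connected component. We also realize every moduli space of representations of the $3$-Kronecker quiver as an entire moduli space of sheaves on $V_5$.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles came to algebraic geometry from gauge theory, and Faenzi \cite{Fa} and Kuznetsov \cite{Ku} carried the notion from $\pP^3$ to other Fano threefolds. On the Fano threefold $V_5$ of index $2$ and degree $5$, the rank $2$ instantons of minimal charge are twists of Ulrich bundles. This suggests the following class of sheaves in arbitrary rank. Write $M_r$ for the moduli space of Gieseker semistable sheaves on $V_5$ of rank $r$ with $c_1=0$, $c_2=r$ and $c_3=0$.

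\begin{defn}
A semistable sheaf $E$ with these invariants is an \emph{instanton sheaf} if $H^1(V_5,E(-1))=0$. We denote the locus of instanton sheaves by $M_r^{inst}\subset M_r$ and its closure by $\overline{M}{}^{inst}_r$.
\end{defn}

If $E(1)$ is an Ulrich bundle of rank $r$, then $E$ is an instanton sheaf. Lee and Park \cite{LP} showed that stable Ulrich bundles exist in every rank $r\geq2$, and described them by the Kronecker quiver $Q_3$ with three arrows. A representation $R$ of $Q_3$ of dimension vector $(a,b)$ gives a map
\[
f_R\colon \cU^{\oplus a}\to(\Qv)^{\oplus b},
\]
where $\cU$ and $\mathcal Q$ are the tautological bundles. Let $N(a,b)$ be the moduli space of semistable representations. Qin \cite{Q} proved that $R\mapsto\coker f_R$ identifies $N(2,2)\cong\pP^5$ with a connected component of $M_2$. He conjectured that there is no other component, and proposed extending the result to Ulrich bundles of higher rank. The conjecture follows from a theorem of Vassiliev \cite[Theorem 1.1]{Va}. Our main result treats all ranks.

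\begin{thm}\label{main}
For every $r\geq1$, $M_r^{inst}$ is isomorphic to a nonempty open subscheme of $N(r,r)$, so $\overline{M}{}^{inst}_r$ is an irreducible component of $M_r$ of dimension $r^2+1$. Moreover:
\begin{enumerate}
\item If $r\leq4$, then $R\mapsto\coker f_R$ is an isomorphism $N(r,r)\cong M_r$. If $r\geq5$, then $f_R$ fails to be injective for some semistable $R$, and $M_r^{inst}$ is not closed in $M_r$.
\item $M_5$ is the blow-up of $N(5,5)$ at a smooth point.
\item If $r\leq14$, then $M_r$ is irreducible and normal. If $r\geq15$, then $M_r$ has at least $\lfloor r/15\rfloor+1$ irreducible components, and $\overline{M}{}^{inst}_r$ is not a connected component.
\item The moduli stack of the semistable sheaves parametrized by $M_r$ is smooth if and only if $r\leq10$.
\end{enumerate}
\end{thm}

If the slope is allowed to change, the identification with quiver moduli holds with no bound on the rank. Let $M(a,b)$ be the moduli space of semistable sheaves with Chern character $b\ch(\Qv)-a\ch(\cU)$, so that $M_r=M(r,r)$.

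\begin{thm}\label{range}
If $b>0$ and $0\leq a/b\leq2/3$, then $f_R$ is injective for every semistable $R$ of dimension vector $(a,b)$, and $R\mapsto\coker f_R$ is an isomorphism $N(a,b)\cong M(a,b)$. The constant $2/3$ cannot be replaced by a larger one.
\end{thm}

One has $N(a,b)\cong N(b,a)$, and $N(a,b)\cong N(b,3b-a)$ for $a\leq b$ \cite{Dr}. Hence every $N(a,b)$ is an entire moduli space of sheaves on $V_5$. In particular, for all $r\geq2$ the moduli space of Ulrich bundles of rank $r$ is compactified by $N(r,r)\cong M(r,2r)$, which parametrizes sheaves of rank $4r$.

In rank $2$, the model for these results is Druel's description of the moduli space on a cubic threefold \cite{D}; see \cite{Q2} for the comparison with Bridgeland moduli spaces. In higher rank, \cite{FP} proves irreducibility of the moduli of Ulrich bundles on cubic threefolds, and \cite{CFK,CF} construct and study components of the moduli of Ulrich and instanton bundles on Fano threefolds. To describe the whole of $M_r$ we must also control the sheaves that violate the instanton condition. We do so by two inequalities of Bogomolov type. Their proofs borrow from Li \cite[Proposition 3.2]{Li} the idea of applying Riemann--Roch to a minimal counterexample, but use extensions by line bundles in place of tilt stability. The centre of the blow-up in Theorem \ref{main}(2) is the gluing object of Feyzbakhsh, Liu and Zhang \cite{FLZ}, who classified the stable objects of its class on del Pezzo threefolds of degrees $2$ and $3$. We do not classify the components of $M_r$ for $r\geq15$.

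Section 2 collects preliminary material. Section 3 proves the inequalities, bounds the cohomology of semistable sheaves, and gives examples in ranks $5$, $11$ and $15$. In Section 4 we pass to representations of $Q_3$ and prove Theorem \ref{range}. Section 5 completes the proof of Theorem \ref{main}.

\subsection*{Notations and conventions}
\begin{itemize}
\item The ground field is $\C$. We write $X=V_5$, $\cO=\cO_X$ and $H^i(E)=H^i(X,E)$. Dimensions are denoted by $h^i$, $\hom$ and $\ext^i$.
\item (Semi)stability of sheaves is in the sense of Gieseker, and slope stability is written $\mu$-(semi)stability. Both include torsion-freeness.
\item The \emph{slopes} of a torsion-free sheaf are those of the factors of its Harder--Narasimhan (HN) filtration for $\mu$-stability.
\end{itemize}

\section{Preliminaries}

\subsection{Fano 3-fold $V_5$}
The threefold $X\subset\pP^6$ is a smooth linear section of $\mathrm{Gr}(2,5)$. Its Picard group is generated by the hyperplane class $h$, with $h^3=5$ and $\omega_X=\cO(-2)$. For $E\in\mathcal D^b(X)$ define additive integer invariants $n,g,e$ by
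\[
c_1(E)=-n(E)h,\qquad g(E)=\chi(E)-\chi(E(-1)),\qquad e(E)=\rk E-g(E).
\]
We call $(\rk E,n(E),g(E))$ the \emph{type} of $E$, and put $\mu(E)=-n(E)/\rk E$. Riemann--Roch gives
\begin{gather}
e(E)=\tfrac52n(E)-h\cdot\ch_2(E),\label{e}\\
\chi(E(t))=5\rk E\binom{t+2}{3}-5n(E)\binom{t+1}{2}+g(E)t+\chi(E).\label{hilb}
\end{gather}
Let $\cW$ be the kernel of $H^0(\cO(1))\otimes\cO\to\cO(1)$, and let $l\subset X$ be a line. We will use the following types.
\[
\begin{array}{ccccccc}
\cO&\cO(-1)&\cO(-2)&\cU&\Qv&\cW&I_l\\ \hline
(1,0,1)&(1,1,1)&(1,2,6)&(2,1,0)&(3,1,0)&(6,1,1)&(1,0,0)
\end{array}
\]
The sheaves in $M_r$ are the semistable sheaves of type $(r,0,0)$ with $\chi=0$. An example is $I_l^{\oplus r}$.

\subsection{Stability of sheaves}
By \eqref{hilb}, reduced Hilbert polynomials are ordered lexicographically by $(\mu,g/\rk,\chi/\rk)$. By \eqref{e} and the Bogomolov inequality,
\begin{equation}\label{bog}
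e(E)\geq0\quad\text{if $E$ is $\mu$-semistable and }-1\leq\mu(E)\leq0.
\end{equation}
For torsion-free $E$, formula \eqref{e} also gives
\begin{equation}\label{dual}
e(E)\geq e(E^{\vee\vee})=e(E^\vee(-1))=e(E^\vee)+5n(E).
\end{equation}

\begin{lem}\label{trivial}
Let $F$ be a reflexive subsheaf of a trivial bundle with $H^0(F)=0$. Then $n(F')\geq1$ for every nonzero $F'\subset F$. In particular $F'$ is $\mu$-stable if $n(F')=1$.
\end{lem}
\begin{proof}
Clearly $n(F')\geq0$. If $n(F')=0$, a generically bijective projection $F'\to\cO^{\oplus\rk F'}$ is bijective in codimension one. Then $(F')^{\vee\vee}\subset F$ is trivial, contrary to $H^0(F)=0$.
\end{proof}
Thus $\cU$, $\Qv$ and $\cW$ are $\mu$-stable.

\subsection{Representations of the Kronecker quiver $Q_3$}
Put $A=\Hom(\cU,\Qv)\cong\C^3$. A representation $R$ is a linear map $R_1\to R_2\otimes A$, and its dimension vector is $(a,b)=(\dim R_1,\dim R_2)$. It is semistable (stable) if $a''b\geq ab''$ (respectively $>$) for the dimension vector $(a'',b'')$ of every nonzero proper quotient. When nonempty, $N(a,b)$ is an irreducible normal projective variety. It is smooth at stable points.

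The category of representations is hereditary, with Euler form
\[
\chi((a,b),(a',b'))=aa'+bb'-3ab'.
\]
The indecomposables of dimension vectors $(0,1)$, $(1,3)$ are projective, and those of dimension vectors $(1,0)$, $(3,1)$ are injective. We use the Auslander--Reiten formulas \cite{ARS}
\begin{equation}\label{AR}
\Ext^1(K,Y)=\Hom(Y,\tau K)^*,\qquad \Ext^1(Y,L)=\Hom(\tau^{-1}L,Y)^*.
\end{equation}
The translation $\tau$ is a bijection from non-projective to non-injective indecomposables, and acts by $(a,b)\mapsto(8a-3b,3a-b)$. So if $K$, $L$ are indecomposable of dimension vectors $(2,5)$, $(5,2)$, then $\tau K$ and $\tau^{-1}L$ are stable of dimension vector $(1,1)$.

\subsection{Derived categories}
Let $\cB\subset\mathcal D^b(X)$ be the subcategory defined by $H^*(E)=H^*(E(-1))=0$. It is generated by the exceptional pair $(\cU,\Qv)$, and
\[
R\mapsto C_R=[R_1\otimes\cU\xrightarrow{f_R}R_2\otimes\Qv]\qquad(\text{in degrees }-1,0)
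\]
extends to an equivalence $\mathcal D^b(Q_3)\simeq\cB$ \cite{O,Ku}. The complex $C_R$ has type $(3b-2a,b-a,0)$. By heredity, every object of $\cB$ is a direct sum of shifts of such complexes. Note that a nonzero $\ker f_R$ has slope at most $-1/2$. Also, if $R''$ is a quotient of $R$, then $\coker f_{R''}$ is a quotient of $\coker f_R$.

The sequence defining $\cW$ shows that $H^*(\cW)=0$ and that
\begin{equation}\label{W}
\Ext^i(\cW,Y)=H^{i+1}(Y(-1))\quad\text{whenever }H^*(Y)=0.
\end{equation}
Together with Serre duality this gives
\begin{equation}\label{orth}
\Ext^*(\cW,Y)=\Ext^*(Y,\cO(-1))=0\quad\text{for }Y\in\cB.
\end{equation}
The complex in the next lemma is the gluing object of \cite{FLZ}.

\begin{lem}\label{glue}
There is a stable representation $R_0$ of dimension vector $(5,5)$ with $\ker f_{R_0}=\cO(-1)$ and $\coker f_{R_0}=\cW$. For $Y\in\cB$ there are natural isomorphisms
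\[
\Ext^i(Y,C_{R_0})=\Ext^i(Y,\cW),\qquad \Ext^{i+1}(C_{R_0},Y)=H^i(Y(1)).
\]
Moreover $h^0(\cW(1))=26$ and $h^1(\cW(1))=0$.
\end{lem}
\begin{proof}
By \eqref{W}, $\cW$ is exceptional and $\Ext^\bullet(\cW,\cO(-1))=\C[-2]$. Take the non-split triangle $\cO(-1)[1]\to Z\to\cW$. Then $H^*(Z)=\Ext^*(\cW,Z)=0$, so $Z\in\cB$. The two isomorphisms hold for $Z$ by \eqref{orth}, and give $\Hom(Z,Z)=\C$. Being indecomposable with cohomology in degrees $-1$ and $0$, $Z$ is of the form $C_{R_0}$. Its type is $(5,0,0)$, so $R_0$ has dimension vector $(5,5)$. The last assertion follows from $H^i(\cW(1))=H^i(Z(1))=\Ext^{i+1}(R_0,R_0)$ for $i\geq0$.

Let $R''\neq0$ be a quotient of $R_0$ with $a''\leq b''$. Then $T=\coker f_{R''}$ is a quotient of $\cW$, and $n(T)=b''-a''+n(\ker f_{R''})$. If $n(T)=0$, then $f_{R''}$ is injective and $0\neq T\in\cB$, contrary to \eqref{orth}. So $n(T)\geq1$, and $T=\cW$ by Lemma \ref{trivial}. Thus $Z\to\cW$ factors through $C_{R''}$. By the first isomorphism so does the identity of $Z$, whence $R''=R_0$. This proves stability.
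\end{proof}

\subsection{Instanton sheaves}\label{instsec}
For $[E]\in M_r$, semistability gives $H^0=H^3=0$ for both $E$ and $E(-1)$. Hence $h^1(E)=h^2(E)$, and we may put
\[
k(E)=h^1(E(-1))=h^2(E(-1))=\ext^1(E,\cO(-1)).
\]
Since $\Hom(E,\cW^\vee(-1))=0$, the sequence $0\to\cO(-2)\to\cO(-1)^{\oplus7}\to\cW^\vee(-1)\to0$ embeds $H^2(E)^*=\Ext^1(E,\cO(-2))$ in $\Ext^1(E,\cO(-1))^{\oplus7}$. So $E$ is an instanton sheaf if and only if $E\in\cB$.

\section{Semistable sheaves of higher rank on $V_5$}

We begin with the slopes of extensions by line bundles.

\begin{lem}\label{extension}
Let $E$ be $\mu$-semistable of slope $\mu$, and let $m<\mu$ be an integer. Let
\[
0\to\cO(m)^{\oplus j}\to F\to E\to0
\]
be given by $j$ linearly independent classes in $\Ext^1(E,\cO(m))$. Then the slopes of $F$ lie in $(m,\mu]$. If $m=-2$, $j=1$ and $\mu>-1$, they lie in $[-1,\mu]$.
\end{lem}
\begin{proof}
The upper bound is clear. Let $T$ be a $\mu$-stable quotient of $F$ of slope at most $m$. As $\Hom(E,T)=0$, there is a nonzero map $\cO(m)\to T$, which forces $T=\cO(m)$. But $\Hom(F,\cO(m))=0$ by linear independence.

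For the second claim, let $T$ be the last HN factor, of rank $\rho$. The kernel of $F\to T$ has slopes at most $\mu$, so $n(T)\leq2-\mu(\rho-1)$. For $\rho\geq2$ this gives $n(T)<\rho+1$, that is, $\mu(T)\geq-1$. For $\rho=1$ use the first claim.
\end{proof}

Put $\varphi(x)=\min\{1,-5x,5(1+x)\}$ for $-1\leq x\leq0$.

\begin{prop}\label{BG1}
Let $E$ be $\mu$-semistable of rank $\rho$ and slope $\mu\in[-1,0]$. Then $e(E)\geq\rho\varphi(\mu)$. If $\mu>-1$ and $H^2(E)\neq0$, then
\begin{equation}\label{H2}
e(E)\geq\rho\varphi(\mu)+5-\frac{\varphi(\mu)}{1+\mu}.
\end{equation}
\end{prop}
\begin{proof}
We prove both claims by induction on the integer $e(E)\geq0$. Suppose first that $\mu>-1$ and $H^2(E)\neq0$. By Serre duality there is a non-split extension $0\to\cO(-2)\to F\to E\to0$. Its HN factors $F_i$ have slopes in $[-1,\mu]$, and $\sum e(F_i)=e(E)-5$. By \eqref{bog}, the induction hypothesis applies to each $F_i$. Put $\sigma=\varphi(\mu)/(1+\mu)\leq5$. Concavity gives $\varphi(x)\geq\sigma(1+x)$ on $[-1,\mu]$, so
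\[
e(E)-5\geq\sigma\sum_i(\rk F_i-n(F_i))=\sigma(\rho-n(E)-1)=\rho\varphi(\mu)-\sigma .
\]
This is \eqref{H2}.

For the first claim, \eqref{bog} and \eqref{dual} let us assume that $E$ is reflexive and $-1<\mu<0$. We may also assume $g(E)>0$, since otherwise $e(E)\geq\rho$. As $H^0(E)=H^3(E(-1))=0$, we have
\begin{equation}\label{gbound}
g(E)\leq h^2(E)+h^1(E(-1)).
\end{equation}
The local-to-global spectral sequence gives
\begin{equation}\label{l2g}
H^1(E(-1))\subset\Ext^1(E^\vee,\cO(-1))=H^2(E^\vee(-1))^*.
\end{equation}
So \eqref{H2} applies to $E$ or to $E^\vee(-1)$. These sheaves have the same rank and the same $e$, and $\varphi(-1-\mu)=\varphi(\mu)$. The claim follows.
\end{proof}

Summing over HN factors, we obtain for torsion-free $E$:
\begin{equation}\label{small}
\begin{aligned}
g(E)&\leq n(E)&&\text{if its slopes lie in }[-1,-1/5],\\
g(E)&\leq\max\{0,n(E)-4\}&&\text{if its slopes lie in }(-1,-1/5].
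\end{aligned}
\end{equation}
Closer to slope $0$ we need a finer bound. For an integer $y$, put $\psi(y)=\min\{y+1,5\}$ if $y\geq1$, and $\psi(y)=0$ otherwise. The function $\psi$ is nondecreasing and subadditive.

\begin{prop}\label{BG2}
Let $E$ be $\mu$-semistable of type $(\rho,n,g)$ and slope $\mu\in(-1/5,0)$. Then $e(E)\geq5n+\psi(g-n)$.
\end{prop}
\begin{proof}
We may assume that $E$ is reflexive. Proposition \ref{BG1} gives $e(E)\geq5n$, so we may also assume $g>n$. Then $\rho>6n$, and $\varphi(\mu)/(1+\mu)=5n/(\rho-n)<1$. If $H^2(E)\neq0$, then \eqref{H2} gives $e(E)\geq5n+5$.

Otherwise \eqref{gbound}, \eqref{l2g} and Lemma \ref{extension} yield an extension
\[
0\to\cO(-1)^{\oplus g}\to F\to E^\vee\to0
\]
with slopes in $(-1,1/5)$. Here $n(F)=g-n$ and $e(F)=e(E)-5n$. Let $T$ be an HN factor of $F$. If $\mu(T)<0$, Proposition \ref{BG1} gives $e(T)\geq\min\{\rk T,5\}\geq\psi(n(T))$. If $\mu(T)\geq0$, the same proposition for $T^\vee$ and \eqref{dual} give
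\[
e(T)\geq e(T^\vee)-5n(T^\vee)\geq0=\psi(n(T)).
\]
By subadditivity $e(F)\geq\psi(g-n)$.
\end{proof}

\begin{defn}
A torsion-free sheaf is \emph{admissible} if every subsheaf $F'$ has either $n(F')>0$, or $n(F')=0$ and $g(F')\leq0$.
\end{defn}
Admissibility passes to subsheaves and extensions. It holds for the sheaves in $M_r$, and for sheaves whose slopes are all negative.

\begin{cor}\label{adm}
Let $F$ be admissible of type $(\rho,n,g)$, with $g>0$ and all slopes greater than $-1/5$. Then $n\geq1$ and $\rho\geq5n+g+\psi(g-n)$.
\end{cor}
\begin{proof}
The first claim holds by definition. An HN factor of slope $0$ is a subsheaf, so it has $g\leq0$ and satisfies the inequality trivially. The other factors satisfy it by Proposition \ref{BG2}. Now add.
\end{proof}

\begin{thm}\label{vanish}
Let $[E]\in M_r$ with $r\leq14$. Then $H^*(E)=0$ and $k(E)\leq4$. Moreover $k(E)\leq2$ if $r\leq10$, $k(E)\leq1$ if $r\leq8$, and $k(E)=0$ if $r\leq4$.
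\end{thm}
\begin{proof}
For an admissible sheaf $F$, let $F_+\subset F$ be the part of the HN filtration with slopes greater than $-1/5$, and put $n_+=n(F_+)$.

If $H^2(E)\neq0$, extension by $\cO(-2)$ gives an admissible $F$ of type $(r+1,2,6)$ with slopes in $[-1,0]$. By \eqref{small}, $g(F_+)\geq4+n_+$. We apply Corollary \ref{adm} to $F_+$. If $n_+=1$, then $\rk F_+\geq15$ and $F_+\neq F$. If $n_+=2$, then $\rk F_+\geq16$. Either way $r\geq15$. Hence $H^*(E)=0$.

Now let $1\leq j\leq\min\{k(E),5\}$. Extension by $\cO(-1)^{\oplus j}$ gives an admissible $F$ of type $(r+j,j,j)$ with slopes in $(-1,0]$. By \eqref{small}, $g(F/F_+)<j$. So $g(F_+)>0$ and $n_+\geq1$. Then $n(F/F_+)\leq4$, and \eqref{small} improves this to $g(F_+)\geq j$. If $n_+=j$, Corollary \ref{adm} gives $r\geq5j$. If $n_+<j$, then $\rk(F/F_+)\geq j-n_++1$, and the corollary gives
\[
r\geq5n_++2(j-n_++1)\geq2j+5.
\]
So $r\geq5,9,11,13,15$ for $j=1,2,3,4,5$ respectively.
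\end{proof}

We turn to the examples responsible for the thresholds in Theorem \ref{main}.

\begin{lem}\label{ex5}
For $0\neq s\in H^0(\cW(1))$, the sheaf $E_s=\coker(s\colon\cO(-1)\to\cW)$ is stable, lies in $M_5$, and has $k(E_s)=\hom(\cW,E_s)=1$.
\end{lem}
\begin{proof}
The image of $s$ is saturated by Lemma \ref{trivial}, so $E_s$ is torsion-free. It has type $(5,0,0)$ and $H^*(E_s)=0$. Let $E'\subset E_s$ have rank between $1$ and $4$, with preimage $F'\subset\cW$. Then $n(E')=n(F')-1\geq0$. In case of equality, $F'$ is $\mu$-stable of slope in $[-1/2,-1/5]$, and $g(E')=g(F')-1<0$ by \eqref{small}. So $E_s$ is stable. The last claim follows from \eqref{W} and $\Ext^\bullet(\cW,\cO(-1))=\C[-2]$.
\end{proof}

Let $S\subset X$ be a smooth hyperplane section. It is the blow-up of $\pP^2$ at four points, with line class $\ell$, exceptional classes $\varepsilon_i$ and $h|_S=3\ell-\sum\varepsilon_i$. Consider the two sets of data
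\[
\begin{array}{lll}
t=3:&D=h+2\ell-\varepsilon_1-\varepsilon_2-\varepsilon_3,&B=\ell;\\
t=5:&D=2h+\varepsilon_1-\varepsilon_2,&B=h.
\end{array}
\]
In both cases $D$ and $D+B$ are ample, hence very ample. We have $D\cdot h=t+5$, $B\cdot h=t$ and $h^0(\cO_S(D))=\chi(\cO_S(D))=2t+5$. Choose a smooth curve $\Gamma\in|D+B|$ and put
\[
G_t=\ker\big(H^0(\cO_S(D))\otimes\cO\to\cO_\Gamma(D)\big).
\]

\begin{lem}\label{ex}
The sheaf $G_t$ has type $(2t+5,0,0)$, with $\chi(G_3)=0$ and $\chi(G_5)=1$. Every nonzero subsheaf of smaller rank has either $n>0$, or $n=0$ and $g<0$. In particular $[G_3]\in M_{11}$. Moreover $\Ext^2(G_3,G_3)\neq0$.
\end{lem}
\begin{proof}
Let $F=\ker(H^0(\cO_S(D))\otimes\cO\to\cO_S(D))$ and $T=\cO_S(-B)$. There is an exact sequence
\[
0\to F\to G_t\to T\to0.
\]
A line bundle $\cO_S(D')$ has type $(0,-1,D'\cdot h)$, and the invariants follow.

Let $E'\subset G_t$ with $0<\rk E'<2t+5$. As $G_t$ lies in a trivial bundle, $n(E')\geq0$. Suppose $n(E')=0$, and put $F'=E'\cap F$. By Lemma \ref{trivial}, $n(F')=1$ and $F'$ is $\mu$-stable. Hence $E'/F'$ is a nonzero subsheaf of $T$, and $g(E'/F')\leq-t$. If $g(F')\geq t$, then $\mu(F')>-1/5$ by \eqref{small}, and Proposition \ref{BG2} gives $\rk F'\geq2t+5$, which is false. So $g(E')<0$.

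Let $t=3$. Then $H^*(T)=0$ and $D+B-2h=\varepsilon_4$, so
\[
\Ext^2(F,T)=\Ext^3(\cO_S(D),T)=H^0(\cO_S(\varepsilon_4))^*\neq0.
\]
The maps $\Ext^2(G_3,G_3)\to\Ext^2(F,G_3)\to\Ext^2(F,T)$ are onto if $\Ext^3(T,G_3)$ and $\Ext^3(F,F)$ vanish. The second group is $\Hom(F,F(-2))^*=0$. The first is $\Hom(G_3,T(-2))^*$. A nonzero map $G_3\to T(-2)$ would have a kernel of rank $11$ with $n=1$, $g\geq13$ and slopes in $[-1,0]$, contrary to \eqref{bog}.
\end{proof}

\section{Relation to representations of $Q_3$}

We first treat sheaves in $\cB$. For Ulrich bundles and for rank $2$, compare \cite{LP} and \cite{Q}.

\begin{prop}\label{compare}
Let $0\leq a\leq b$ and $b>0$. Every semistable sheaf $E\in\cB$ with $[E]\in M(a,b)$ is isomorphic to $C_R$ with $R$ semistable. This identifies the stack of such sheaves with an open substack of the stack of semistable representations. These sheaves form an open subscheme of $M(a,b)$, isomorphic to an open subscheme of $N(a,b)$.

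If this subscheme is nonempty and equals $M(a,b)$, then $C_R$ is a semistable sheaf for every semistable $R$, and $N(a,b)\cong M(a,b)$.
\end{prop}
\begin{proof}
We have $-1/3\leq\mu(E)\leq0$. Write $E$ as a sum of shifts of complexes $C_R$. Each summand is a sheaf, so it is either $\coker f_R$ with $f_R$ injective or $\ker f_R$ with $f_R$ surjective. The slope excludes the latter. So $E=C_R$.

Put $\theta(Y)=n(E)\rk Y-n(Y)\rk E$. For a nonzero quotient $R''$ of $R$,
\[
a''b-ab''=\theta(C_{R''})=\theta(\coker f_{R''})-\theta(\ker f_{R''}).
\]
Here $\theta(\coker f_{R''})\geq0$ by $\mu$-semistability of $E$, and $\theta(\ker f_{R''})<0$ unless the kernel is zero. So $R$ is semistable. If $a''b=ab''$, then $C_{R''}$ is a quotient sheaf of $E$ with the same reduced Hilbert polynomial. So $R$ is stable if $E$ is.

Let $E'\subset E$ have the same reduced Hilbert polynomial as $E$. For $i=0,-1$ we have $H^0(E'(i))=H^3(E'(i))=0$, $H^1(E'(i))=H^0((E/E')(i))=0$ and $\chi(E'(i))=0$. So $E'\in\cB$. Thus the Jordan--H\"older factors of $E$ lie in $\cB$, and they correspond to those of $R$.

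The presentation of $E$ is canonical: $\Ext^\bullet(\Qv,E)=R_2$, and the evaluation map has kernel $R_1\otimes\cU$. By cohomology and base change it exists in flat families. Conversely, a fibrewise injective map of vector bundles has flat cokernel. This identifies two open substacks. Each contains the graded objects of its points, so each is the preimage of an open subscheme of the corresponding moduli space. These subschemes corepresent the same stack and are therefore isomorphic. The last claim follows because $M(a,b)$ is projective and $N(a,b)$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The range $0\leq a/b\leq2/3$ corresponds to $-1/3\leq\mu\leq-1/5$. Let $E$ be $\mu$-semistable with such a slope. Proposition \ref{BG1} gives $g(E)\leq0$. If $g(E)=0$, then \eqref{H2} gives $H^2(E)=0$, so $\chi(E)=-h^1(E)\leq0$. If also $\chi(E)=0$, then $H^*(E)=0$, and $H^1(E(-1))=\Hom(\cW,E)=0$ because $\mu(\cW)=-1/6$. Since $E(-1)$ has $H^0=H^3=0$ and $\chi=0$, we conclude that $E\in\cB$.

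By Proposition \ref{compare}, it remains to show that $M(a,b)\neq\emptyset$ if $N(a,b)\neq\emptyset$. For a point or a line $Z\subset X$, the kernel of the surjection $H^0(I_Z(1))\otimes\cO\to I_Z(1)$ lies in $\cB$ and is $\mu$-stable by Lemma \ref{trivial}. These two sheaves and $\Qv$ have dimension vectors $(2,3)$, $(1,2)$ and $(0,1)$, and $(a,b)$ is a sum of such vectors. Hence the open condition that $C_R$ be a torsion-free sheaf with slopes at most $-1/5$ is nonempty. As the space of representations is irreducible, it holds for some semistable $R$.

Being a quotient of $(\Qv)^{\oplus b}$, the sheaf $E=C_R$ has slopes at least $-1/3$. Apply the first paragraph to its HN factors for Gieseker stability. By additivity they all have $g=0$, then $\chi=0$, and so they lie in $\cB$. The first factor is $C_{R'}$ with $R'$ semistable and $\Hom(R',R)\neq0$, so its slope is at most $\mu(E)$. In $\cB$ the slope determines the reduced Hilbert polynomial. Hence $E$ is semistable.

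For sharpness, let $m\gg0$, $P=H^0(\cU(m))$ and $Y=\ker(P\otimes A\to H^0(\Qv(m)))$. The inclusion $Y\subset P\otimes A$ defines a representation with $R_1=P^*$ and $R_2=Y^*$, generated by $R_1$. The section $\mathrm{id}_P\in H^0(R_1\otimes\cU(m))$ is killed by $f_R$, and its image is nonzero for every nonzero quotient $R''$. So no such $f_{R''}$ is injective. Since $\cU$ and $\Qv$ have ranks $2$ and $3$, we have $\dim R_1/\dim R_2\leq2/3+o(1)$. The last HN factor of $R$ is a semistable quotient satisfying the same bound.
\end{proof}

We now attach representations to the sheaves outside $\cB$. For the rest of this section let $[E]\in M_r$, with $r\leq14$ and $k=k(E)\geq1$. Consider the universal extension
\begin{equation}\label{univ}
0\to\cO(-1)^{\oplus k}\to F\to E\to0.
\end{equation}
The sheaf $F$ is admissible of type $(r+k,k,k)$, with slopes in $(-1,0]$.

\begin{prop}\label{structure}
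There is an exact triangle
\[
\cW^{\oplus k}\to F\to G=C_K[1]\oplus C_R\oplus C_L[-1]
\]
with $f_L$ surjective and with the following properties.
\begin{enumerate}
\item The indecomposable summands of $K$ have dimension vectors $(0,1)$, $(1,3)$ or $(2,5)$, and $n(C_K)\leq k-1$.
\item The indecomposable summands of $L$ have dimension vectors $(1,0)$, $(3,1)$ or $(5,2)$, and $n(C_L[-1])\leq k-1$.
\item $\underline{\dim}\,R=\underline{\dim}\,K+\underline{\dim}\,L+(r-5k)(1,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{vanish}, $H^*(F)=0$ and $k\leq4$. The connecting map $H^2(E(-1))\to H^3(\cO(-2))^{\oplus k}$ is bijective, so the only cohomology of $F(-1)$ is $H^1=\C^k$. By \eqref{W}, $\Ext^\bullet(\cW,F)=\C^k$, and the cone $G$ of the evaluation map lies in $\cB$. Its cohomology sheaves are in degrees $-1$ and $0$. So it has the stated form, with $f_K$ injective and $f_L$ surjective. Its type is $(r-5k,0,0)$, which gives (3).

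(1) Let $K'$ be any nonzero direct summand of $K$, of dimension vector $(a,a+m)$. The sheaf $C_{K'}$ has type $(a+3m,m,0)$ and is a direct summand of $\ker(\cW^{\oplus k}\to F)$. In particular $m\geq1$. The quotient $J=\cW^{\oplus k}/C_{K'}$ is an extension of a subsheaf of $F$ by a subsheaf of $\cW^{\oplus k}$, so it is admissible. Its slopes are at least $-1/6$, and its type is $(6k-a-3m,k-m,k)$. Corollary \ref{adm} gives $m\leq k-1\leq3$ and
\[
6k-a-3m\geq5(k-m)+k+m+1,
\]
that is, $a<m$. An indecomposable with $b>3a$ has dimension vector $(0,1)$. This leaves only the three listed vectors.

(2) By Lemma \ref{glue}, $\Ext^1(C_L[-1],\cW)=\Ext^2(L,R_0)=0$. So the inclusion of $C_L[-1]=\ker f_L$ in $G$ lifts to $F$, and $F=F'\oplus\ker f_L$. As $g(F')=k>0$, admissibility gives $n(F')\geq1$, that is, $n(\ker f_L)\leq k-1$. A summand of $L$ of dimension vector $(b+m,b)$ gives a summand of $F$ of type $(2m-b,m,0)$. Its slope exceeds $-1$, so $b<m\leq3$. The list follows as before.
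\end{proof}

\begin{cor}\label{obstruction}
For $k=1,2,3,4$ we have $\ext^2(E,F)\leq0,0,3,12$ respectively. Moreover $\ext^2(E,E)\leq\ext^2(E,F)$.
\end{cor}
\begin{proof}
The last claim follows from \eqref{univ} and $\Ext^3(E,\cO(-1))=0$. The same sequence gives $\ext^2(E,F)\leq\ext^2(F,F)+k\,h^1(F(1))$. Since $\Ext^2(\cW,F)=0$ and $H^1(\cW(1))=0$, Proposition \ref{structure} gives
\[
\ext^2(F,F)\leq\ext^2(G,G)+k\ext^2(G,\cW),\qquad h^1(F(1))\leq h^1(G(1)).
\]
By Lemma \ref{glue} and heredity, we obtain
\begin{multline*}
\ext^2(E,F)\leq\hom(K,L)+\ext^1(K,R)+\ext^1(R,L)\\
+k\ext^1(K,R_0)+k\ext^1(R_0,L).
\end{multline*}

Either $K$ is projective, or $k=4$ and $K$ is indecomposable of dimension vector $(2,5)$. Likewise, either $L$ is injective, or $k=4$ and $L$ is indecomposable of dimension vector $(5,2)$. There are no nonzero maps in either direction between $R_0$ and a stable representation of dimension vector $(1,1)$. So the last two terms vanish by \eqref{AR}. The second and third terms vanish if $k\leq3$. If $k=4$, then $\underline{\dim}\,R\leq(1,1)$ by Proposition \ref{structure}(3), and each of them is at most $2$ by \eqref{AR}.

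Next, $\Ext^1(K,L)=0$. Indeed, for non-projective $K$ this group is $\Hom(L,\tau K)^*$. The map $f$ is surjective for every quotient of $L$, but for no nonzero subrepresentation of $\tau K$. If $K$ and $L$ are nonzero, write their dimension vectors as $(a,a+m)$ and $(b+m',b)$, where $a<m\leq k-1$ and $b<m'\leq k-1$. Then
\[
\hom(K,L)=\chi(K,L)=mm'-(m-a)(m'-b)\leq(k-1)^2-1.
\]
The stated bounds follow.
\end{proof}

\section{Moduli spaces of instantons}

By Section \ref{instsec} and Proposition \ref{compare}, $M_r^{inst}$ is open in both $M_r$ and $N(r,r)$, and it contains $[I_l^{\oplus r}]$. As $\dim N(r,r)=r^2+1$, this proves the first sentence of Theorem \ref{main}. For $r\leq4$, Theorem \ref{vanish} gives $M_r^{inst}=M_r$, so $N(r,r)\cong M_r$.

Write $M_r=\Sigma_r/\!/\mathrm{GL}_\nu$ as in \cite[Section 4.3]{HL}. Here $\Sigma_r$ is the open subscheme of a Quot scheme parametrizing the semistable quotients $\cO(-m)^{\oplus\nu}\to E$ that induce $\C^\nu\cong H^0(E(m))$, for a fixed $m\gg0$. The moduli stack is $[\Sigma_r/\mathrm{GL}_\nu]$. Put $d=\nu^2+r^2$. Since $\chi(E,E)=-r^2$ and $\Ext^3(E,E)=0$, the tangent space of $\Sigma_r$ at $E$ has dimension
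\begin{equation}\label{tangent}
\nu^2-\hom(E,E)+\ext^1(E,E)=d+\ext^2(E,E),
\end{equation}
and $\Ext^2(E,E)$ is an obstruction space. So every component of $\Sigma_r$ has dimension at least $d$, and $\Sigma_r$ is a local complete intersection if it has dimension $d$ \cite[Proposition 2.2.8]{HL}.

\begin{thm}\label{irreducible}
Let $r\leq14$. Then $\Sigma_r$ and $M_r$ are irreducible and normal, and $\Sigma_r$ is smooth if and only if $r\leq10$.
\end{thm}
\begin{proof}
Let $\Sigma^k\subset\Sigma_r$ be the reduced locally closed subscheme where $k(E)=k$. By Proposition \ref{compare}, the open stratum $\Sigma^0$ is smooth and irreducible of dimension $d$.

Let $1\leq k\leq4$. Along $\Sigma^k$ all the groups $\Ext^i(E,\cO(-1))$ have constant dimension, so they form vector bundles compatible with base change. The Kodaira--Spencer class of a tangent vector to $\Sigma^k$ therefore has zero Yoneda product with $\Ext^1(E,\cO(-1))$. By \eqref{univ}, it lies in the image $I$ of $\Ext^1(E,F)\to\Ext^1(E,E)$. We have an exact sequence
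\[
0\to\Hom(E,F)\to\Hom(E,E)\to\C^{k^2}\to\Ext^1(E,F)\to I\to0,
\]
and $\chi(E,F)=-r^2$. Hence
\begin{align*}
\dim T_E\Sigma^k&\leq\nu^2-\hom(E,E)+\dim I\\
&=\nu^2-k^2+\ext^1(E,F)-\hom(E,F)\leq d-k^2+\ext^2(E,F).
\end{align*}
By Corollary \ref{obstruction}, the strata $\Sigma^1,\Sigma^2,\Sigma^3,\Sigma^4$ have dimensions at most $d-1$, $d-4$, $d-6$, $d-4$. By Theorem \ref{vanish} there are no others. So $\Sigma^0$ is dense, and $\Sigma_r$ is an irreducible local complete intersection of dimension $d$. It is smooth wherever $k\leq2$, since $\Ext^2(E,E)=0$ there. By Serre's criterion it is normal, and so is its quotient $M_r$.

If $r\leq10$, then $k\leq2$ everywhere. If $11\leq r\leq14$, Lemma \ref{ex} and \eqref{tangent} show that $\Sigma_r$ is singular at $G_3\oplus I_l^{\oplus(r-11)}$.
\end{proof}

In particular, the sheaves $E_s$ of Lemma \ref{ex5} are limits of instanton sheaves. For any $r\geq5$, the point $[E_s\oplus I_l^{\oplus(r-5)}]$ thus lies in $\overline{M}{}^{inst}_r\setminus M_r^{inst}$. The sum of $R_0$ and $r-5$ stable representations of dimension vector $(1,1)$ is semistable, and its map $f$ is not injective. This completes the proof of Theorem \ref{main}(1).

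\begin{thm}
$M_5$ is the blow-up of $N(5,5)$ at the smooth point $[R_0]$.
\end{thm}
\begin{proof}
Suppose that $[E]\in M_5$ is not an instanton sheaf. Then $k(E)=1$, and Proposition \ref{structure} gives $K=L=R=0$. So $F=\cW$ and $E=E_s$ for some $s$. As $\Hom(\cW,E_s)=\C$, the sheaf $E_s$ determines $s$ up to a scalar, and the connecting map $H^0(E_s(1))\to\Ext^1(E_s,E_s)$ is injective. This map is the differential of $s\mapsto[E_s]$. Hence $P=M_5\setminus M_5^{inst}$ is an embedded $\pP(H^0(\cW(1)))=\pP^{25}$. By Corollary \ref{obstruction}, $M_5$ is smooth of dimension $26$ along $P$.

To a semistable sheaf $E$ with $[E]\in M_5$, attach the representation
\[
R_2=\Hom(\Qv,E),\qquad R_1=\ker\big(R_2\otimes A\to\Hom(\cU,E)\big).
\]
This returns $R$ for $E=C_R$. It returns $R_0$ for $E=E_s$, by \eqref{orth} and Lemma \ref{glue}. In both cases the higher Ext groups from $\cU$ and $\Qv$ to $E$ vanish, and the displayed map is onto. So the construction works in families and gives a morphism $\pi\colon M_5\to N(5,5)$. It is projective, contracts $P$ to $[R_0]$, and embeds $M_5^{inst}$ as an open subset missing $[R_0]$. Thus it is an isomorphism away from $[R_0]$.

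Near $P$ write $K_{M_5}=\pi^*K_{N(5,5)}+\alpha P$. A divisor centred at a smooth point of a $26$-fold has discrepancy $\alpha\geq25$, with equality only for the exceptional divisor of the blow-up. Adjunction gives $\cO_P((\alpha+1)P)=\cO_{\pP^{25}}(-26)$. So $\alpha=25$ and $-P$ is $\pi$-ample. Therefore
\[
M_5=\mathrm{Proj}\bigoplus_{j\geq0}\pi_*\cO_{M_5}(-jP)=\mathrm{Proj}\bigoplus_{j\geq0}\mathfrak m_{[R_0]}^j.\qedhere
\]
\end{proof}

It remains to treat $r\geq15$. Take the curve $\Gamma$ defining $G_5$. It has degree $15$ and genus $15$, with $\cO_\Gamma(D)=\omega_\Gamma$ and $H^0(\cO_S(D))=H^0(\omega_\Gamma)$. Fix a nonzero $\lambda\in H^0(\omega_\Gamma)^*$ which is not proportional to evaluation at any point of $\Gamma$. For each $x\in X$, evaluation and $\lambda$ define a surjection, and we put
\[
E^x=\ker\big(H^0(\omega_\Gamma)\otimes\cO\to\omega_\Gamma\oplus\C_x\big).
\]
These sheaves form a flat family over $X$. Each has colength one in $G_5$, so by Lemma \ref{ex} it is stable and lies in $M_{15}$.

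\begin{lem}\label{on}
If $x\in\Gamma$, then $E^x$ is a flat limit of instanton sheaves.
\end{lem}
\begin{proof}
Choose a family $\cA$ of line bundles on $\Gamma$ over a smooth curve $T$, with local coordinate $z$ at $0\in T$, such that $\cA_0=\omega_\Gamma$ and the tangent vector at $0$ is $\lambda\in H^1(\cO_\Gamma)=H^0(\omega_\Gamma)^*$. The bundles $\cA_z(x)\otimes\cO(-1)$ have degree $14$, so we can arrange that the general one has no sections. We shrink $T$ around $0$ as needed.

The direct image $V$ of $\cA(x)$ on $T$ is free of rank $15$, with fibre $H^0(\omega_\Gamma(x))=H^0(\omega_\Gamma)$ at $0$. Evaluation at $x$ gives a complex $V\to\cO_T$ computing the cohomology of $\cA$. Its differential vanishes at $0$, and its derivative there is the cup product with $\lambda$. So the differential is $zu$, where $u(0)$ is a nonzero multiple of $\lambda$. Put
\[
\cL=\{(s,c)\in\cA(x)\oplus\cO_{\{x\}\times T}\ :\ s|_{\{x\}\times T}=zc\}.
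\]
This is the kernel of a surjection of $T$-flat sheaves. So it is flat, with fibres $\omega_\Gamma\oplus\C_x$ at $0$ and $\cA_z(x)$ elsewhere. The map $V\otimes\cO_{X\times T}\to\cL$, $s\mapsto(s,u(s))$, is onto at $z=0$, hence nearby. Its kernel is a flat deformation of $E^x$. The general fibre $E$ is stable, and $H^1(E(-1))=H^0(\cA_z(x)\otimes\cO(-1))=0$.
\end{proof}

For a torsion-free sheaf $E$, let $\delta(E)$ be the length of $\sExt^2(E,\cO)$. Instanton sheaves have two-term locally free resolutions, so they have $\delta=0$.

\begin{lem}\label{off}
Let $(E_z)$ be a flat family of torsion-free sheaves on $X$ over a smooth curve. If $\sExt^1(E_0,\cO)$ and $\sExt^2(E_0,\cO)$ have disjoint supports, then $\delta(E_z)$ is constant near $0$.
\end{lem}
\begin{proof}
Take a locally free resolution $0\to P_2\to P_1\to P_0$ of the family. It restricts to a resolution of each fibre. The sheaf $C=\coker(P_1^\vee\to P_2^\vee)$ has fibres $\sExt^2(E_z,\cO)$, so its support is finite over the curve. The kernel of multiplication by $z$ on $C$ is a quotient of $\sExt^1(E_0,\cO)$, and is supported in the support of $\sExt^2(E_0,\cO)$. Hence it vanishes, and $C$ is flat near $0$.
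\end{proof}

\begin{thm}
Let $r\geq15$. Then $M_r$ has at least $\lfloor r/15\rfloor+1$ irreducible components, $\overline{M}{}^{inst}_r$ meets another component, and $\Sigma_r$ is singular.
\end{thm}
\begin{proof}
Choose $x\notin\Gamma\cup l$. For $0\leq j\leq r/15$ consider the polystable sheaf
\[
(E^x)^{\oplus j}\oplus I_l^{\oplus(r-15j)}.
\]
Its $\sExt^1(-,\cO)$ is supported on $\Gamma\cup l$, and its $\sExt^2(-,\cO)$ is $\C_x^{\oplus j}$. By Lemma \ref{off}, the general sheaf on any component of $\Sigma_r$ through this point has $\delta=j$. Each component of $M_r$ is the image of a component of $\Sigma_r$. The latter is closed and invariant, so it contains the polystable sheaves over all points of its image. Hence no component of $M_r$ contains two of the points above, and only the one with $j=0$ lies in $\overline{M}{}^{inst}_r$.

The image of the morphism $X\to M_r$, $x\mapsto[E^x\oplus I_l^{\oplus(r-15)}]$, is therefore not contained in $\overline{M}{}^{inst}_r$. By Lemma \ref{on} it meets $\overline{M}{}^{inst}_r$. So two components of $M_r$ meet. In particular $M_r$ is not normal, and $\Sigma_r$ is not smooth.
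\end{proof}

Together with Theorem \ref{irreducible}, this proves parts (3) and (4) of Theorem \ref{main}.

\end{document}
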